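\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Alexandrov's problem for symmetric spaces]
{A.~D.~Alexandrov's problem for arbitrary self-maps of
non-positively curved symmetric spaces}
\author{Claude}
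\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Beckman--Quarles theorem for all simply connected symmetric spaces
of non-positive curvature and dimension at least two: a self-map that preserves
one distance is an isometry. The distance is arbitrary, and the map is not
assumed to be injective, surjective or measurable. The theorem also holds for
the invariant Busemann metrics given by strictly convex $C^1$ norms. As a
consequence, a conjecture of Mainkar and Schmidt holds for compact locally
symmetric spaces of non-positive curvature and dimension at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map $f$ \emph{preserves the distance $r$} if $d(x,y)=r$ implies $d(fx,fy)=r$.
A.~D.~Alexandrov's problem asks in which spaces such a map must be an isometry.
Beckman and Quarles \cite{BQ} settled it for Euclidean spaces, and Kuz'minykh
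\cite{Ku} for real hyperbolic spaces. Berestovski\u\i\ \cite{Be} and Andreev
\cite{An1,An2} reached wide classes of non-positively curved spaces, but they
assume that $f$ is a bijection and that $f^{-1}$ preserves the distance too. We
remove both assumptions for symmetric spaces.

Let $X$ be a simply connected Riemannian symmetric space of non-positive
curvature, $G$ the identity component of its isometry group, and $K$ the
stabilizer of a point $o$. Call a norm on $T_oX$ \emph{admissible} if it is
$K$-invariant, strictly convex and of class $C^1$ away from $0$. Such a norm
defines a $G$-invariant metric $d$ on $X$, also called admissible. The Riemannian
metric is one of these. Our main result is as follows.

\begin{theorem}\label{main}
Let $\dim X\ge2$, let $d$ be an admissible metric on $X$, and let $r>0$. For an
arbitrary map $f\colon X\to X$ the following are equivalent.
\begin{enumerate}
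\item $f$ preserves the distance $r$;
\item $f$ is a bijection, and both $f$ and $f^{-1}$ preserve the distance $r$;
\item $f$ is an isometry of $(X,d)$ onto itself.
\end{enumerate}
\end{theorem}

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are trivial, and
$(2)\Rightarrow(3)$ is Andreev's theorem. The new assertion is
$(1)\Rightarrow(2)$. To our knowledge it was known only in constant curvature.
It now covers the complex, quaternionic and octonionic hyperbolic spaces, all
spaces of higher rank, and their products with Euclidean spaces. An example is
the cone of positive definite matrices of order at least two with any of the
Schatten metrics $\|\log(A^{-1/2}BA^{-1/2})\|_p$, $1<p<\infty$. The theorem has an
equivalent finite form.

\begin{theorem}\label{finite}
Under the hypotheses of Theorem \ref{main}, for all $x,y\in X$ and
$\varepsilon>0$ there is a finite set $F\ni x,y$ such that every map
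$f\colon F\to X$ preserving the distance $r$ satisfies
$|d(fx,fy)-d(x,y)|<\varepsilon$.
\end{theorem}

Mainkar and Schmidt \cite{MS} conjectured that a self-map of a complete
Riemannian manifold of dimension at least two is an isometry if it preserves a
distance smaller than the convexity radius. Their partial results concern
surjective or continuous maps preserving distances in both directions. The
convexity radius is at most half the injectivity radius, so the next theorem
proves the conjecture for compact locally symmetric spaces of non-positive
curvature in dimension at least three.

\begin{theorem}\label{quot}
Let $M$ and $M'$ be Riemannian manifolds with universal Riemannian covering $X$,
where $\dim X\ge3$. Suppose that $0<r\le\inj M$ and $r<\frac12\inj M'$. Then every
map $M\to M'$ preserving the distance $r$ is a Riemannian covering. If $M=M'$ is
compact, it is an isometry.
\end{theorem}

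The classical proofs use rigid configurations of regular simplices. Our proof
needs no information about equilateral sets. The closest earlier work is that
of Qi, Liu and Li \cite{QLL} on normed spaces. They use idempotents in the compact
semigroup of distance preserving maps, and reduce the strictly convex case to
maps with bounded range. Our reduction is a curved counterpart of theirs. They
also show that maps with bounded range do exist for some analytic strictly
convex norms in every dimension at least four. The main work here is to exclude
such maps on symmetric spaces.

For this we use vector colourings and their duality theory \cite{Lo,KMS,BNOV}.
The passage from arbitrary to measurable colourings through the characters of
a discrete translation group was carried out for the Euclidean plane in
\cite{OAI}, and for the hyperbolic plane, with the affine group, in \cite{H2}.
Proposition \ref{transfer} is a statement of the same kind for vector colourings
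in arbitrary rank.

Section \ref{prel} contains the basic facts and the plan of the proof. It
attaches to $X$ a retract, called the core. Section \ref{unb} treats an unbounded
core, and Sections \ref{col} and \ref{bdd} show that the core cannot be bounded.
Theorems \ref{main} and \ref{finite} are completed in Section \ref{fin}, and
Theorem \ref{quot} in Section \ref{loc}. The last section lists counterexamples
that explain the hypotheses.

\section{Preliminaries}\label{prel}

We rescale so that $r=1$, and put $n=\dim X\ge2$. If $X$ is Euclidean, then so is
every admissible norm, and Theorem \ref{main} is the theorem of \cite{BQ}. In its
proof we therefore assume that $X$ is not Euclidean.

\subsection{Symmetric Busemann spaces}
Write $X=X_0\times X_1\times\dots\times X_m$. Here $X_0$ is the Euclidean de Rham
factor if that factor is a line, and a point otherwise. Each other $X_j$ is
either irreducible of non-compact type or the Euclidean factor, of dimension
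at least two. Accordingly $G=\prod G_j$, $K=\prod K_j$ and
$\fp=T_oX=\bigoplus\fp_j$. The group $K$ is connected, and its set of fixed
vectors in $\fp$ is $\fp_0$. We write $\exp=\exp_o$.

Let $P\subset G$ be the product of the group of Euclidean translations and an
Iwasawa subgroup $AN$. It acts simply transitively on $X$. It is solvable, hence
amenable as a discrete group. Every point at infinity is fixed by a conjugate
of $P$. A non-zero vector in the highest root space of a non-Euclidean factor
generates a subgroup $\{u_t\}_{t\in\R}\subset P$ such that
\begin{equation}\label{dil}
pu_tp^{-1}=u_{\rho(p)t}\qquad(p\in P),
\end{equation}
where $\rho\colon P\to(0,\infty)$ is a continuous open homomorphism.

An admissible norm $\|\cdot\|$, carried to all tangent spaces by $G$, is parallel.
The formula $d(x,\exp_xa)=\|a\|$ defines a metric that is convex along pairs of
Riemannian geodesics. For smooth strongly convex norms this is the Busemann
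convexity of Berwald metrics with a non-positively curved Levi-Civita connection
\cite{IL}, and the general case follows by approximating the norm. By strict
convexity every corner can be cut, so there are no other geodesics. Thus
$(X,d)$ is a proper geodesically complete Busemann space, and complements of
balls are path connected. It satisfies the hypotheses of the following theorem.

\begin{theorem}[Andreev \cite{An2}]\label{andreev}
Let $Y$ be a proper geodesically complete Busemann space connected at infinity.
A bijection $f\colon Y\to Y$ such that $f$ and $f^{-1}$ preserve the distance $1$
is an isometry.
\end{theorem}

For a unit vector $\theta$ let $\ell(\theta)$ be the functional of norm one with
$\ell(\theta)(\theta)=1$. The map $\ell$ is a homeomorphism between the unit spheres
of a tangent space and its dual. The function $d$ is $C^1$ off the diagonal, and
the differential of $d(\cdot,y)$ at $x$ is $-\ell(\theta)$, where $\theta$ is the
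direction from $x$ to $y$. These directions converge locally uniformly when $y$
tends to a point $\eta$ at infinity. Hence the Busemann function $b$ of $\eta$
satisfies
\begin{equation}\label{bus}
d(x,y)-d(x',y)\to b(x)-b(x')\qquad(y\to\eta).
\end{equation}
It is $1$-Lipschitz, and it decreases at unit rate only along the rays to $\eta$.

\subsection{Maps preserving the distance 1}
Two points are \emph{adjacent} if they are at distance $1$. Let $S(x)$ be the
sphere of points adjacent to $x$. A \emph{walk} is a finite sequence in which
consecutive points are adjacent. Let $\cE$ be the semigroup of all maps
$X\to X$ preserving the distance $1$, with the topology of pointwise convergence.

\begin{lemma}\label{walk}
If $k\ge2$ is an integer and $d(x,y)\le k$, then a walk of exactly $k$ steps joins
$x$ to $y$. Consequently $d(fx,fy)\le k$ for $f\in\cE$. In particular,
$d(fx,fy)\le d(x,y)+2$ for all $x,y$.
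\end{lemma}

\begin{proof}
Let $k=2$. On the connected sphere $S(x)$ the function $d(\cdot,y)$ takes the values
$|1-d(x,y)|\le1$ and $1+d(x,y)\ge1$, so it takes the value $1$. For $k>2$ make one
step towards $y$ along a line through $x$ and $y$, and use induction.
\end{proof}

By Tychonoff's theorem, $\cE_o=\{f\in\cE:f(o)=o\}$ is therefore compact.

\begin{lemma}\label{rays}
Let $h\colon X\to X$ be continuous, with $h(x)\ne h(y)$ for adjacent $x,y$. Then for
every $x$ each ray issuing from $h(x)$ meets $h(S(x))$. In particular, every
continuous $h\in\cE$ is surjective.
\end{lemma}

\begin{proof}
We may assume $x=h(x)=o$. Identify $X$ with $\fp$ by $\exp$. For $\|a\|=1$ and
$0\le s\le\frac12$ put
\[
H_s(a)=h((1-s)a)-h(-sa)\in\fp\setminus\{0\}.
\]
The map $H_{1/2}$ is odd, so it is not null-homotopic in $\fp\setminus\{0\}$ by
Borsuk's theorem. The same holds for $H_0=h|_{S(o)}$, whose image must then meet
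every ray. If $h\in\cE$, this gives $h(S(x))=S(hx)$ for all $x$, and $h$ is
surjective by Lemma \ref{walk}.
\end{proof}

\subsection{The core}

\begin{lemma}\label{core}
There is $e\in\cE_o$ with $e\circ e=e$ whose image $C=e(X)$ has the following
property. For every $f\in\cE$ there is $f'\in\cE$ with $f'\circ f|_C=\Id_C$.
\end{lemma}

\begin{proof}
In the compact semigroup $\cE_o$ the maps $h\mapsto hf$ are continuous. Take a
minimal closed left ideal $L$. By Ellis' lemma \cite{El} it contains an idempotent
$e$. For $f\in\cE_o$ the set $\cE_ofe$ is a closed left ideal contained in $L$. It
equals $L$, so $f'fe=e$ for some $f'$. A general $f\in\cE$ is moved into $\cE_o$ by
composing with an element of $G$.
\end{proof}

We fix such an $e$ and call $C$ the \emph{core}. Let $\Omega\subset\cE$ be the
closure of $GeG$. It is invariant under composition with $G$ on both sides.

\subsection{Plan of the proof of Theorem \ref{main}}
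We show that $\Omega$ contains a continuous map if $C$ is unbounded (Proposition
\ref{unbounded}), and that $C$ is never bounded (Proposition \ref{bounded}). A
continuous map in $\Omega$ is surjective, so translates of $C$ come arbitrarily
close to any given pair of points. This forces all elements of $\cE$ to be
injective. Then $e=\Id$ and $\cE$ is a group.

\section{The case of an unbounded core}\label{unb}

\begin{proposition}\label{unbounded}
If $C$ is unbounded, then $\Omega$ contains a continuous map.
\end{proposition}

We assume throughout this section that $C$ is unbounded.

\subsection{A map commuting with a shift}

\begin{lemma}\label{ray}
There are a unit speed ray $\gamma$ with $\gamma(0)=o$ and a map
$f_0\in\Omega\cap\cE_o$ such that, for all integers $k\ge0$ and all $f\in\cE$,
\[
d(f_0\gamma(k),\gamma(k))\le2,\qquad d(f\gamma(0),f\gamma(k))\ge k-4.
\]
\end{lemma}

\begin{proof}
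Let $l\ge2$. Take two points of $C$ at distance $D\ge l^2$, join them by a walk of
$\lceil D\rceil$ steps, and apply $e$. We get a walk in $C$ whose length exceeds the
distance between its ends by less than $1$. One of its first $l$ blocks of $l$
steps is a walk $z^l_0,\dots,z^l_l$ with $d(z_0^l,z_l^l)>l-1/l$.

Choose $g_l\in G$ with $g_lz_0^l=o$. Along a subsequence $g_lz^l_k\to\gamma(k)$ for
every $k$, where $\gamma$ is a ray. Let $f_0$ be a cluster point of the maps
$g_leg_l^{-1}\in\cE_o$ along this subsequence. These maps fix $g_lz_k^l$, so Lemma
\ref{walk} gives the first inequality. By Lemmas \ref{core} and \ref{walk},
\[
d(z_0^l,z_k^l)\le d(fg_lz^l_0,fg_lz^l_k)+2\le d(f\gamma(0),f\gamma(k))+4
\]
for large $l$. The left side tends to $k$.
\end{proof}

Let $\eta=\gamma(\infty)$, and let $b$ be its Busemann function with $b(o)=0$.
Conjugating $P$, we may assume that it fixes $\eta$. Let $\phi^s$ move each point
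the distance $s$ towards $\eta$, and put $\phi=\phi^1$. Each $p\in P$ commutes with
$\phi^s$ and changes $b$ by a constant, and every constant occurs. Put
\[
\mathcal S=\{f\in\cE:f\phi=\phi f\}.
\]
This is a closed subsemigroup of $\cE$ containing $P$.

\begin{lemma}\label{commute}
The set $\Omega\cap\mathcal S$ is not empty.
\end{lemma}

\begin{proof}
We first show that $\beta=b\circ f_0-b$ is bounded. We have
$d(f_0x,\gamma(k))\le d(x,\gamma(k))+4$, so $\beta\le4$. Write $x=po$ with $p\in P$,
and put $x_k=p\gamma(k)$. The points $f_0x_k$ stay at bounded distance from
$\gamma(k)$, so they tend to $\eta$. Lemma \ref{ray}, applied to $f_0p$, and
\eqref{bus} give
\[
b(f_0x)=\lim\big[d(f_0x,f_0x_k)-d(o,f_0x_k)\big]
\ge\lim\big[k-4-d(o,x_k)-2\big]=b(x)-6.
\]

The function $\delta(x)=\beta(\phi x)-\beta(x)=b(f_0\phi x)-b(f_0x)+1$ is
non-negative. For a right invariant mean on the discrete group $P$, the mean of
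$p\mapsto\beta(px)$ does not depend on $x$. So the mean of $p\mapsto\delta(px)$ is
zero for every $x$. Hence there is a net $p_\iota$ with $\delta(p_\iota x)\to0$
for every $x$. Choose $q_\iota\in P$ with $q_\iota f_0p_\iota\in\cE_o$, and let
$f\in\Omega$ be a cluster point of these maps. Then $b(f\phi x)=b(fx)-1$. Since
$f\phi x$ is adjacent to $fx$, it equals $\phi fx$.
\end{proof}

\subsection{Continuity}
We need the following fact: for every $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{lens}
d(z,\phi^2w)\le2\ \text{ and }\ b(z)\ge b(w)-\delta
\quad\Longrightarrow\quad d(z,w)<\varepsilon.
\end{equation}
Indeed, if the hypothesis holds with $\delta=0$, then $b$ decreases at unit rate
along the segment from $z$ to $\phi^2w$, and $z=w$. The general statement follows
by compactness, since $P$ is transitive.

\begin{lemma}\label{mono}
If $f\in\mathcal S$ and $b(x)<b(y)$, then $b(fx)<b(fy)$.
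\end{lemma}

\begin{proof}
By \eqref{bus}, $d(x,\phi^ky)<k$ for large $k$. Hence $d(fx,\phi^kfy)\le k$, and
$b(fx)\le b(fy)$.

Suppose that equality holds. By what we have just proved, $b\circ f$ is constant on
$\Sigma=\{z:b(x)<b(z)<b(y)\}$. Given $z\in\Sigma$, write $z=\phi^sw$ with
$w\in\Sigma$ and $0<s<1$. All $z'\in\Sigma$ near $z$ satisfy $d(z',\phi^2w)<2$. Hence
$d(fz',\phi^2fw)\le2$, and $fz'=fw$ by \eqref{lens}. Thus $f$ is locally constant on
$\Sigma$.

The flow $\phi^s$ shows that $\Sigma$ is homeomorphic to $X$, hence connected. It
is unbounded, because it is invariant under the subgroup of $P$ preserving $b$,
which is non-trivial and has no fixed point. So $f$ is constant on $\Sigma$, while
$\Sigma$ contains adjacent points. This is a contradiction.
\end{proof}

\begin{lemma}\label{cont}
For every $f\in\mathcal S$ the function $b\circ f-b$ is constant, and $f$ is
continuous.
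\end{lemma}

\begin{proof}
The function $\beta=b\circ f-b$ is $\phi$-invariant. Suppose that
$\beta(x)>\beta(y)$. Replacing $x$ by $\phi^kx$ and composing $f$ with an element of
$P$, we arrange that $b(x)<b(y)$ and $\beta(x)>0>\beta(y)$. By Lemma \ref{mono} the
sequence $b(f^kx)$ increases, and $b(f^kx)<b(f^ky)\le b(y)$. So it converges.
Choose $p_k\in P$ with $p_kf^k\in\cE_o$, and let $f_*\in\mathcal S$ be a cluster point
of these maps. Then $b(f_*fx)=b(f_*x)$, although $b(fx)>b(x)$. This contradicts
Lemma \ref{mono}. Hence $\beta$ is constant.

Now take $\varepsilon$ and $\delta<1$ as in \eqref{lens}, and write
$x=\phi^{\delta/2}w$. All $x'$ near $x$ satisfy $d(x',\phi^2w)<2$ and
$b(x')>b(w)-\delta$. The points $fx'$, $fw$ then satisfy the hypothesis of
\eqref{lens}. So $d(fx',fx)<2\varepsilon$.
\end{proof}

Lemmas \ref{commute} and \ref{cont} prove Proposition \ref{unbounded}.

\section{Continuity of equivariant colourings}\label{col}

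\begin{definition}
A \emph{colouring of level $s$} is a map $v$ from $X$ to a real Hilbert space such
that $|v(x)|\le1$ for all $x$, and $\langle v(x),v(y)\rangle\le-s$ for adjacent
$x,y$. Let $c$ be the supremum of the levels of all colourings. A colouring of level
$c$ is \emph{optimal}. A colouring is \emph{equivariant} if $v(px)=\pi(p)v(x)$ for
an orthogonal representation $\pi$ of the abstract group $P$.
\end{definition}

No regularity of $v$ or $\pi$ is assumed. We have $0<c\le\frac12$. For the lower
bound, take a maximal $\frac13$-separated set. Points of this set within distance
$2$ of each other can be given different colours from a finite list. Give each
point of $X$ the colour of a nearest point of the set, and send the colours to
the vertices of a regular simplex. The upper bound holds because $X$ contains
three pairwise adjacent points.

Positive definite kernels bounded by $1$ form a compact set under pointwise
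convergence, so an optimal colouring $v$ exists. Averaging the kernel
$\langle v(px),v(py)\rangle$ over $p\in P$ by a right invariant mean gives an
equivariant optimal colouring.

\begin{proposition}\label{transfer}
Every equivariant optimal colouring is continuous.
\end{proposition}

\subsection{Continuous vectors}
Let $\pi$ be a possibly discontinuous orthogonal or unitary representation of a
topological group. A vector $W$ is \emph{continuous} if $p\mapsto\pi(p)W$ is
continuous. Such vectors form a closed invariant subspace. The next lemma goes
back to de Leeuw and Glicksberg \cite{dLG}.

\begin{lemma}\label{dlg}
If $W$ is orthogonal to all continuous vectors, then $0$ lies in the closed convex
hull $D_O$ of $\pi(O)W$ for every neighbourhood $O$ of the identity.
\end{lemma}

\begin{proof}
Let $W_O$ be the shortest vector of $D_O$. Every $Y\in D_O$ satisfies
\[
|Y-W_O|^2\le|Y|^2-|W_O|^2.
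\]
As $O$ shrinks, $|W_O|$ increases, so $W_O$ converges to a vector $W_*$. If
$O'O'\subset O$ and $p\in O'$, then $\pi(p)W_*\in D_O$. Hence
$|\pi(p)W_*-W_O|^2\le|W_*|^2-|W_O|^2$. This shows that $W_*$ is continuous. It is also
orthogonal to all continuous vectors, so $W_*=0$. Thus $W_O=0$ for all $O$.
\end{proof}

Let $B$ be the compact group of all characters of the discrete group $\R$, and
$\fm$ its Haar probability measure. The continuous characters form a
$\sigma$-compact subgroup $B_0$ of infinite index, so $\fm(B_0)=0$. The group $P$
acts on $B$ by the automorphisms $(p\chi)(t)=\chi(t/\rho(p))$, which preserve $B_0$
and $\fm$. For a finite Radon measure $\sigma\ge0$ on $B$ put
$\hat\sigma(t)=\int\chi(t)\,d\sigma(\chi)$.

Let $\mathcal M$ be the class of those $\sigma$ that vanish on $B_0$ and are singular
with respect to $\fm$. Let $\mathcal L$ be the Hilbert space of half-densities of
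this class. It is the union of the spaces $L^2(\sigma)$, $\sigma\in\mathcal M$, where
for $\sigma\ll\sigma'$ we identify $\psi\in L^2(\sigma)$ with
$\psi\sqrt{d\sigma/d\sigma'}\in L^2(\sigma')$. We write $\sqrt\sigma$ for
$1\in L^2(\sigma)$. The group $P$ acts unitarily on $\mathcal L$.

\begin{lemma}\label{half}
The space $\mathcal L$ contains no non-zero continuous vector.
\end{lemma}

\begin{proof}
Let $\psi\in L^2(\sigma')$ be continuous in $\mathcal L$, and put
$\sigma=|\psi|^2\sigma'\in\mathcal M$. By the Cauchy--Schwarz inequality,
$p\mapsto p_*\sigma$ is continuous in total variation. Since $\rho$ is open,
$\hat\sigma$ is continuous on $\R\setminus\{0\}$.

Let $t\in\R$ act on $L^2(\sigma)$ by multiplication by $\chi(t)$. By Bochner's theorem
the spectral measure of a continuous vector is concentrated on $B_0$, so this
representation has no non-zero continuous vector. Apply Lemma \ref{dlg} to the
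function $1$. We get finitely supported probability measures $\nu$, with supports
arbitrarily close to $0$, for which $\int|\sum_s\nu(s)\chi(s)|^2d\sigma$ is
arbitrarily small. This integral bounds the modulus of
\[
\sum_{s,s'}\nu(s)\nu(s')\,\hat\sigma(t+s-s').
\]
For $t\ne0$ the sum tends to $\hat\sigma(t)$. Hence $\hat\sigma$ vanishes off $0$, and
$\sigma$ is a multiple of $\fm$. Being singular with respect to $\fm$, it is zero.
\end{proof}

\subsection{Sliding a point onto a sphere}
For $y_0=\exp\theta\in S(o)$, the derivative of $d(o,u_ty_0)=d(u_{-t}o,y_0)$ at $t=0$ is
the value of $\ell(\theta)$ on the velocity of $t\mapsto u_to$. It is non-zero for a
dense set of points $y_0\in S(o)$. Fix such a point. For $x$ near $o$ and $y$ near
$y_0$ the implicit function theorem gives a unique small number $t(x,y)$,
depending continuously on $(x,y)$, such that
\[
d(x,u_{t(x,y)}y)=1.
\]
Put $\Delta(x,x',y,y')=t(x,y)-t(x,y')-t(x',y)+t(x',y')$.

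\begin{lemma}\label{generic}
Near $(o,o,y_0,y_0)$ the function $\Delta$ is non-zero on a dense open set.
\end{lemma}

\begin{proof}
Otherwise $t(x,y)=t_1(x)+t_2(y)$ on a product of non-empty open sets, with $t_1$
continuous. Since $n\ge2$, there are $x_1\ne x_2$ with $t_1(x_1)=t_1(x_2)$. The points
$u_{t(x_1,y)}y$ then fill an open piece of $S(x_1)$ that lies in $S(x_2)$. At a point
of this piece the two spheres are tangent, so the directions to $x_1$ and $x_2$ are
equal or opposite. Thus $d(x_1,x_2)$ is $0$ or $2$, which is false.
\end{proof}

\subsection{Proof of Proposition \ref{transfer}}
Let $V$ be an equivariant optimal colouring, and let $\cH$ be the complexification
of its Hilbert space. For $Y\in\cH$ write $Y(po)=\pi(p)Y$; we identify $V$ with the
vector $V(o)$. Let $V_0$ be the projection of $V$ to the space of continuous
vectors. We shall prove that
\begin{equation}\label{goal}
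\operatorname{Re}\langle V_0(o),V_0(y_0)\rangle\le-c
\end{equation}
for every $y_0$ as above. By density and equivariance, $V_0$ is then a colouring of
level $c$. If $|V_0|<1$, rescaling would give a higher level. So $|V_0|=1$ and $V=V_0$,
as required.

\emph{Step 1: spectral decomposition.} Every $Y\in\cH$ has a spectral measure
$\sigma_Y$ on $B$, given by $\hat\sigma_Y(t)=\langle\pi(u_t)Y,Y\rangle$. By \eqref{dil},
$\sigma_{\pi(p)Y}=p_*\sigma_Y$. Hence there is a $P$-invariant orthogonal
decomposition $\cH=\cH^1\oplus\cH^2\oplus\cH^3$, where $\sigma_Y$ is concentrated on
$B_0$, satisfies $\sigma_Y\ll\fm$, or belongs to $\mathcal M$, respectively. The space
$\cH^1$ consists of the vectors that are continuous for $\{u_t\}$, so it contains
$V_0$. Write $V=V^1+V^2+V^3$ and $\xi(x)=\sqrt{\sigma_{V^3(x)}}\in\mathcal L$. The
Cauchy--Schwarz inequality for spectral measures gives
\begin{equation}\label{aff}
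|\langle V^3(x),\pi(u_t)V^3(y)\rangle|\le\langle\xi(x),\xi(y)\rangle
\qquad\text{for all }t.
\end{equation}

\emph{Step 2: a random adjacent pair.} Fix $\varepsilon>0$. Choose a neighbourhood
$O$ of $1\in P$ and a neighbourhood $O'$ of $y_0$ such that, for $x\in O^2o$ and
$y\in O'$, the vectors
\[
V_0(x)-V_0(o),\qquad V_0(y)-V_0(y_0),\qquad \pi(u_{t(x,y)})V^1(y)-V^1(y)
\]
have norm less than $\varepsilon$. For the last one this is possible by \eqref{dil}.

By Lemma \ref{half}, the vector $(V^1-V_0,\xi(o))$ is orthogonal to all continuous
vectors of $\cH\oplus\mathcal L$. Lemma \ref{dlg} gives a random element $p\in O$,
taking finitely many values, such that
\[
|\Ex\,(V^1-V_0)(po)|<\varepsilon,\qquad|\Ex\,\xi(po)|<\varepsilon.
\]
Truncating the density of $\sigma_{V^2}$, choose $Y\in\cH^2$ and $L$ with $|Y|\le1$,
$|V^2-Y|<\varepsilon$ and $\sigma_Y\le L\fm$. Then $\sigma_{Y(y)}\le L\fm$ for all $y$.

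Let $N$ be a large integer. By Lemma \ref{generic} we can choose
$q_1,\dots,q_N\in O$ and $y_1,\dots,y_N\in O'$ such that
\begin{equation}\label{nonzero}
\Delta(q_kp'o,q_{k'}p''o,y_l,y_{l'})\ne0
\end{equation}
whenever $k\ne k'$, $l\ne l'$, and $p',p''$ are values of $p$. Put $x=q_kpo$ and $y=y_l$,
where $k,l$ are uniformly distributed and $k,l,p$ are independent. The points $x$ and
$u_{t(x,y)}y$ are adjacent, so
\[
-c\ge S_1+S_2+S_3,\qquad
S_i=\operatorname{Re}\Ex\langle V^i(x),\pi(u_{t(x,y)})V^i(y)\rangle.
\]

\emph{Step 3: the three terms.} The implied constants below are absolute. Since
$\Ex V^1(x)=V_0(o)+O(\varepsilon)$, independence gives
\[
S_1=\operatorname{Re}\langle V_0(o),\Ex V^1(y)\rangle+O(\varepsilon)
=\operatorname{Re}\langle V_0(o),V_0(y_0)\rangle+O(\varepsilon).
\]
By \eqref{aff}, $|S_3|\le\langle\Ex\xi(x),\Ex\xi(y)\rangle\le\varepsilon$.

Replacing $V^2$ by $Y$ changes $S_2$ by at most $2\varepsilon$; call the result $S$. Let
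$x',y'$ be independent copies of $x,y$. By the Cauchy--Schwarz inequality,
\[
S^2\le\Ex_x\big|\Ex_y\pi(u_{t(x,y)})Y(y)\big|^2
\le\Ex_{y,y'}\big|\Ex_x\pi(u_{t(x,y)-t(x,y')})Y(y)\big|.
\]
For $l\ne l'$ the square of the last norm is at most
\[
L\int\big|\Ex_x\chi\big(t(x,y)-t(x,y')\big)\big|^2d\fm(\chi)
=L\cdot\operatorname{Prob}_{x,x'}\{\Delta(x,x',y,y')=0\}\le L/N
\]
by \eqref{nonzero}. Therefore $S^2\le1/N+\sqrt{L/N}$. Letting $N\to\infty$ and then
$\varepsilon\to0$, we obtain \eqref{goal}. \qed

\section{The case of a bounded core}\label{bdd}

\begin{proposition}\label{bounded}
The core $C$ is not bounded.
\end{proposition}

Assume to the contrary that $Z=\overline C$ is compact. Let $\cV$ be the class of
continuous optimal colourings. It is non-empty by Proposition \ref{transfer}, and
it is invariant under $v\mapsto v\circ g$ for $g\in G$. We shall deduce from the
assumption that $\cV$ is equicontinuous, and this will contradict Lemma \ref{rays}.

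\subsection{A mean value identity}
For $a\in\fp$ define the orbital average
\[
T_a\psi(go)=\int_K\psi(gk\exp a)\,dk .
\]
It commutes with $G$ and preserves integrals with respect to the Riemannian volume.
Its adjoint on $L^2$ is $T_{-a}$. It is the product of the operators $T_{a_j}$ acting
in the separate variables. Call $a$ \emph{vertical} if $a\in\fp_0$.

\begin{lemma}\label{mean}
There is a probability measure $\mu$ on the unit sphere of $\fp$ such that the
vertical vectors have mass $\alpha<c$, and every $v\in\cV$ satisfies $|v|\equiv1$ and
\begin{gather}
c\,v=-\int T_av\,d\mu(a),\label{mv}\\
\langle v,T_av\rangle\equiv-c\qquad(a\in\supp\mu).\label{tight}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: duality.} Let $E$ be the compact set of ordered adjacent pairs in $Z$.
As $\psi$ runs over continuous maps from $Z$ to Hilbert spaces, the pairs of functions
$(|\psi(x)|^2,\langle\psi(x),\psi(y)\rangle)$ form a convex cone in the space of
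continuous functions on $Z\sqcup E$. This cone misses the open convex set of
functions that are $<1$ on $Z$ and $<-c$ on $E$. Otherwise $\psi\circ e$ would be a
colouring of level greater than $c$.

The Hahn--Banach theorem gives non-negative measures $\lambda$ on $Z$ and $\kappa$ on
$E$, not both zero, such that $\lambda(Z)\le c\,\kappa(E)$ and
\[
Q(\psi)=\int\psi^2d\lambda+\int\psi(x)\psi(y)\,d\kappa\ge0
\]
for all continuous $\psi\colon Z\to\R$. We may take $\kappa$ to be a symmetric
probability measure. Let $w$ be its marginal, and write
$d\kappa=d\kappa_x(y)\,dw(x)$. Let $\cN$ be the kernel of the form $Q$.

For $v\in\cV$, summing $Q$ over the coordinates of $v|_Z$ gives
\[
0\le\int|v|^2d\lambda+\int\langle v(x),v(y)\rangle\,d\kappa\le\lambda(Z)-c\le0.
\]
So $\lambda(Z)=c$, $|v|=1$ on $\supp\lambda$, and $\langle v(x),v(y)\rangle=-c$ on
$\supp\kappa$. Moreover, all coordinates of $v|_Z$ belong to $\cN$. Applying this to
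all $v\circ g$ shows that $|v|\equiv1$. Pair each coordinate with its product by an
arbitrary continuous function, using the bilinear form of $Q$, and sum. The result
is $\lambda=cw$.

Since $\cN$ is separable, $w$-almost every $x$ has the following properties:
$\supp\kappa_x\subset S(x)\cap\supp w$, and
\begin{equation}\label{null}
c\,\psi(x)+\int\psi\,d\kappa_x=0\qquad\text{for all }\psi\in\cN.
\end{equation}
Call such points \emph{good}. Let $x_0=g_0o$ be good, and let $\mu$ be the image of
$\kappa_{x_0}$ under $y\mapsto\exp^{-1}(g_0^{-1}y)$. Applying \eqref{null} to the
coordinates of $v\circ gg_0^{-1}$ gives $c\,v(go)=-\int v(g\exp a)\,d\mu(a)$ for all
$g\in G$. Replace $g$ by $gk$ and average over $K$ to get \eqref{mv}. Now
$\langle v,T_av\rangle\le-c$ for every unit vector $a$, and by \eqref{mv} the
$\mu$-average is $-c$. This proves \eqref{tight}.

\emph{Step 2: the vertical mass.} If $X_0$ is a point, then $\alpha=0$. Otherwise let
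$\tau$ be a translation of length $1$ along $X_0$, and put
$\alpha(x)=\kappa_x\{\tau x,\tau^{-1}x\}$. We must find a good point with
$\alpha(x)<c$. Suppose that there is none.

For continuous $\psi\ge0$ on $X$ with support of diameter less than $\frac12$, put
$\tilde\psi=\sum_{k\in\mathbb Z}(-1)^k\psi\circ\tau^k$. Adjacent points at which
$\tilde\psi\ne0$ lie in consecutive translates of the support. So
$\tilde\psi(x)\tilde\psi(y)\le0$ for adjacent $x,y$, and this product equals
$-\tilde\psi(x)^2$ if $y=\tau^{\pm1}x$. Hence
\[
Q(\tilde\psi)\le\int(c-\alpha(x))\,\tilde\psi(x)^2dw\le0,
\]
and $\tilde\psi|_Z\in\cN$.

Let $\hgt$ be the coordinate on $X_0$ with $\hgt(\tau x)=\hgt(x)+1$. Averaging over $K$
projects $\fp$ onto $\fp_0$. By strict convexity, adjacent points therefore satisfy
$\hgt(x)-\hgt(y)<1$ unless $x=\tau y$. By compactness there is $s\in(0,1)$ such that
$\hgt(\tau y)\ge\hgt(x)+s$ whenever both $y$ and $\tau y$ are adjacent to $x$.

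Choose a good $x$ with $\hgt(x)>\max_{\supp w}\hgt-s$. Then $\supp\kappa_x$ contains
neither $\tau x$ nor a pair $y,\tau y$. Suppose it contains a point $y\ne\tau^{-1}x$.
For $\psi$ with $\psi(y)>0$ and sufficiently small support we get $\tilde\psi(x)=0$
and $\int\tilde\psi\,d\kappa_x>0$, contrary to \eqref{null}. So $\kappa_x$ is the point
mass at $\tau^{-1}x$. Now \eqref{null} with $\tilde\psi(x)\neq0$ gives $c=1$, whereas
$c\le\frac12$.
\end{proof}

\subsection{Smoothing by orbital averages}
We use a theorem of Ragozin \cite{Ra}: for $j\ge1$, the convolution of $\dim X_j$
atomless $K_j$-invariant probability measures on $X_j=G_j/K_j$ is absolutely
continuous. For a Euclidean factor and spherical measures this is elementary.

\begin{lemma}\label{smooth}
Let $j\ge1$, and consider the orbital averages on $X_j$.
\begin{enumerate}
\item If at least $n$ of the vectors $a^1,\dots,a^N\in\fp_j$ are non-zero, then
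$T_{a^1}\cdots T_{a^N}\psi(x)$ is the integral of $\psi$ against an absolutely
continuous measure. This measure depends continuously on $(x,a^1,\dots,a^N)$ in
total variation.
\item Let $0\ne a\in\fp_j$. As $a'\to a$ and $g\to1$ in $G_j$, the functions
$T_{a'}\psi-T_a\psi$ and $T_a(\psi\circ g-\psi)$ tend to zero in $L^2_{\rm loc}$,
uniformly over continuous Hilbert space valued $\psi$ with $|\psi|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Absolute continuity is Ragozin's theorem. The measure is the image of Haar
measure under a smooth map $K_j^N\to X_j$ that depends smoothly on the parameters.
The critical values form a null set by Sard's theorem, so by absolute continuity
the critical points do too. Up to arbitrarily small mass, we may therefore replace
Haar measure by a smooth density compactly supported in the set of regular points.
The density of its image depends continuously on the parameters.

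(2) On a fixed ball only the values of $\psi$ in a larger ball matter, so we may cut
$\psi$ off outside that ball. For $A=T_{a'}-T_a$ the operator norm on $L^2$ satisfies
$\|A\|^{2n}=\|(A^*A)^n\|$. The operator $(A^*A)^n$ is a sum of products of $2n$ orbital
averages, with signs that add up to zero. By (1) each product tends in norm to
$(T_{-a}T_a)^n$. Hence $\|A\|\to0$.

Next put $H=\psi\circ g-\psi$ and $R=T_{-a}T_a$. By the spectral theorem and Jensen's
inequality,
\[
\|T_aH\|_2^2\le\langle R^nH,H\rangle^{1/n}\,\|H\|_2^{2-2/n}.
\]
The function $R^nH=(R^n\psi)\circ g-R^n\psi$ has bounded support and tends to zero
uniformly by (1).
\end{proof}

For $J\subset\{1,\dots,m\}$ write points of $X$ as $(x_J,z)$, where
$x_J\in X_J=\prod_{j\in J}X_j$.

\begin{definition}
A uniformly bounded sequence of continuous functions $F_\nu\ge0$ on $X$ is
\emph{$J$-negligible} if $\int_DF_\nu(x_J,z)\,dx_J\to0$ locally uniformly in $z$ for
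every compact $D\subset X_J$. For $J=\emptyset$ this means locally uniform convergence
to zero.
\end{definition}

The property persists when $J$ is enlarged. It is preserved by sums, square roots
and the operators $T_a$. By dominated convergence it is also preserved by
integrating a uniformly bounded family of such sequences against a finite measure.

Put $I(a)=\{j\ge1:a_j\ne0\}$. We shall use one more property:
\begin{itemize}
\item[$(*)$] if $F_\nu$ is $(J\cup\{j\})$-negligible, $j\notin J$, and $j\in I(a^k)$ for
at least $n$ indices $k$, then $T_{a^1}\cdots T_{a^N}F_\nu$ is $J$-negligible.
\end{itemize}
Indeed, by Lemma \ref{smooth}(1) the product acts in the variable $x_j$ by an
invariant, boundedly supported, integrable kernel. This is the sum of a bounded
kernel and a kernel of arbitrarily small mass.

\subsection{Equicontinuity}

\begin{lemma}\label{equi}
There is a function $\omega$ with $\omega(s)\to0$ as $s\to0$ such that
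$|v(x)-v(y)|\le\omega(d(x,y))$ for all $v\in\cV$ and $x,y\in X$.
\end{lemma}

\begin{proof}
We may change one coordinate at a time, and $\cV$ is $G$-invariant. So it is enough to
fix $i\in\{0,\dots,m\}$, take $v_\nu\in\cV$ and $g_\nu\to1$ in $G_i$, and show that
$F_\nu=|D_\nu|$ is $\emptyset$-negligible, where $D_\nu=v_\nu\circ g_\nu-v_\nu$. We omit
the index $\nu$.

\emph{Step 1.} We claim that for non-vertical $a\in\supp\mu$ the sequence
\[
r_a=\max\{0,-\langle D,T_aD\rangle\}
\]
is $I(a)$-negligible. If $i\in I(a)$, this follows from Lemma \ref{smooth}(2) in the
variable $x_i$.

Let $i\notin I(a)$, so that $i=0$ or $a_i=0$. By \eqref{tight},
\begin{equation}\label{cross}
-\langle D(x),T_aD(x)\rangle
=2c+\langle v(gx),T_av(x)\rangle+\langle v(x),T_a(v\circ g)(x)\rangle.
\end{equation}
Pick $j\in I(a)$, and let $a'$ be obtained from $a$ by multiplying $a_j$ by a number
$\zeta>0$. All points over which $T_{a'}v(x)$ averages lie at the same distance
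$\|a'+s\|$ from $gx$. Here $s\in\fp_i$ depends only on $g$ and $x_i$, and tends to zero
locally uniformly.

The convex function $\zeta\mapsto\|a'\|$ has its minimum at $0$, because the
$K_j$-average of $a_j$ is zero. By strict convexity of the norm it is strictly
increasing for $\zeta\ge0$. So we can choose $\zeta\to1$, independent of $x_j$, with
$\|a'+s\|=1$. Then $\langle v(gx),T_{a'}v(x)\rangle\le-c$. In the same way we find
$a''\to a$ with $\langle v(x),T_{a''}(v\circ g)(x)\rangle\le-c$. Now \eqref{cross} gives
\[
r_a\le|(T_a-T_{a'})v|+|(T_a-T_{a''})(v\circ g)|.
\]
The claim follows from Lemma \ref{smooth}(2) in the variable $x_j$.

\emph{Step 2.} We prove that $F$ is $J$-negligible by descending induction on $J$.
Assume this for all strictly larger sets; for $J=\{1,\dots,m\}$ there is nothing to
assume. Put
\[
R_0=\int_{I(a)=\emptyset}T_a\,d\mu,\qquad
R_1=\int_{I(a)\not\subset J}T_a\,d\mu,\qquad
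r=\int_{\emptyset\ne I(a)\subset J}r_a\,d\mu .
\]
By Step 1, $r$ is $J$-negligible. The function $D$ satisfies \eqref{mv}. Taking the
inner product with $D$ gives $cF^2\le F\cdot(R_0+R_1)F+r$, whence
\[
F\le c^{-1}(R_0+R_1)F+\sqrt{r/c}.
\]
Iterating $N$ times, we bound $F$ by $c^{-N}(R_0+R_1)^NF$ plus a $J$-negligible
sequence.

Expand the power. A word containing $R_1$ at least $mn$ times is an integral of
products $T_{a^1}\cdots T_{a^N}$ in each of which some $j\notin J$ belongs to at least
$n$ of the sets $I(a^k)$. By $(*)$ and the induction hypothesis its contribution is
$J$-negligible. Since $F\le2$, the remaining words contribute at most
\[
2c^{-N}\sum_{k<mn}\binom Nk\alpha^{N-k}.
\]
This tends to zero as $N\to\infty$, because $\alpha<c$. So $F$ is $J$-negligible.
\end{proof}

\subsection{Proof of Proposition \ref{bounded}}
Take $v_0\in\cV$ and a dense sequence $g_k$ in $G$, and put
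$v=(2^{-k/2}v_0\circ g_k)_{k\ge1}\in\cV$. The relation $v(x)=v(y)$ is closed and
$G$-invariant. So the class of $o$ is the orbit of a closed subgroup $G'\supset K$.

If $\dim G'>\dim K$, the Lie algebra of $G'$ meets $\fp$ non-trivially. The class then
contains a geodesic, and hence two adjacent points, which is impossible. Thus the
class is discrete. The connected group $K$ fixes it pointwise, so it lies in $X_0$.
Consequently the fibres of $v$ are the orbits of a discrete, possibly trivial, group
$\Lambda$ of translations along $X_0$.

The set $\mathcal F=\{f\in\cE:f(X)\subset Z\}$ is compact and contains $e$. The amenable
group $P$ acts on it by $f\mapsto f\circ p$, so there is an invariant Radon probability
measure on $\mathcal F$. Let $V(x)$ be the function $f\mapsto v(fx)$, regarded as an
element of the Hilbert space valued $L^2$ space of this measure. Then $V$ is an
equivariant optimal colouring. By Proposition \ref{transfer} it is continuous.

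Restrict each $V(x)$ to a fixed Borel set of positive measure, and normalize the
measure on that set. This gives another element of $\cV$, to which Lemma \ref{equi}
applies. Hence, for all $x,y$, the open set
\[
\{f\in\mathcal F:|v(fx)-v(fy)|>\omega(d(x,y))\}
\]
has measure zero. Choose $f$ in the support of the measure. Then $v\circ f$ is
continuous.

The map $v$ induces a homeomorphism from the compact image of $Z$ in
$\Lambda\backslash X$ onto $v(Z)$. So $f$ is continuous modulo $\Lambda$. As $X$ is simply
connected, there is a continuous $h\colon X\to X$ with $h(x)\in\Lambda f(x)$ for all $x$.
Its projection to $X'=X_1\times\dots\times X_m$ is bounded.

For adjacent $x,y$ we have $|v(hx)-v(hy)|=|v(fx)-v(fy)|\ge\sqrt2$. By Lemma \ref{equi},
$d(hx,hy)\ge\delta$ for a constant $\delta>0$. Apply Lemma \ref{rays} to a ray from
$h(x)$ that is parallel to $X'$ and points directly away from the base point of $X'$.
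It yields $y\in S(x)$ such that the projection of $h(y)$ is at least $\delta$ farther
from that base point than the projection of $h(x)$. Repeating this, we contradict
boundedness. \qed

\section{Completion of the proof of the main theorem}\label{fin}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{unbounded} and \ref{bounded} there is a continuous map
$h=\lim g_\iota eg'_\iota$ with $g_\iota,g'_\iota\in G$. It is surjective by Lemma
\ref{rays}. So the distance from any point of $X$ to $g_\iota C$ tends to zero.

Suppose that $f\in\cE$ and $fx=fy$ with $x\ne y$. On the line through $x$ and $y$ there
are points $x',y'$ with
\[
d(x',x)<2,\qquad d(y',y)<2,\qquad d(x',y')>4.
\]
These conditions are open, so we can satisfy them with $x',y'\in gC$ for some $g\in G$.
Lemma \ref{walk} gives $d(fx',fy')\le4$. By Lemma \ref{core} applied to $fg$, some
element of $\cE$ takes $fx',fy'$ back to $x',y'$. Hence $d(x',y')\le4$, a contradiction.

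Thus all elements of $\cE$ are injective. In particular the idempotent $e$ is the
identity, and $C=X$. By Lemma \ref{core} every element of $\cE$ has a left inverse in
$\cE$, so $\cE$ is a group. This is $(1)\Rightarrow(2)$, and Theorem \ref{andreev} gives
$(2)\Rightarrow(3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that every finite $F\ni x,y$ admits a map $f_F$ violating the conclusion. We
may assume $f_F(x)=o$. For each $z$ the points $f_F(z)$ are bounded once $F$ contains a
fixed walk from $x$ to $z$. A limit along an ultrafilter refining the order by
inclusion is an element of $\cE$ that changes $d(x,y)$. This contradicts Theorem
\ref{main}.
\end{proof}

\section{Locally symmetric spaces}\label{loc}

In this section $d$ is Riemannian, $n\ge3$, and $X$ may be Euclidean.

\begin{lemma}\label{triple}
If $x,y,z\in X$ are sufficiently close to each other, there is $w\in X$ such that each
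of the triples $\{x,y,w\}$, $\{y,z,w\}$, $\{x,z,w\}$ lies on a unit sphere.
\end{lemma}

\begin{proof}
Let $x_1\ne x_2$ be close, and let $\theta_0$ be the direction from $x_1$ to $x_2$. On the
unit tangent sphere at $x_1$ the function
\[
\theta\mapsto\big(d(x_2,\exp_{x_1}\theta)-1\big)/d(x_1,x_2)
\]
is $C^1$-close to $-\langle\theta,\theta_0\rangle$. So $S(x_1)\cap S(x_2)$ is close to the
image of the equator $\theta_0^\perp$, and it is connected because $n\ge3$.

Choose a unit vector $\theta$ at $x$ orthogonal to $\exp_x^{-1}y$ and $\exp_x^{-1}z$, and
put $w=\exp_x\theta$. Each non-degenerate side of the small triangle $xyz$ is almost
orthogonal to $\theta$. Hence, for each pair of vertices, the intersection of their unit
spheres passes near both $w$ and $\exp_x(-\theta)$. This also holds if the two vertices
coincide. By connectedness the intersection meets $S(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
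Let $r=1$ and $M'=\Gamma\backslash X$. Let $F\colon X\to M'$ be the composition of the
covering $X\to M$ with the given map. It preserves the distance $1$, since $\inj M\ge1$.
All loops of length at most $4$ in $M'$ are contractible, since $\inj M'>2$.

For adjacent $x,y$ let $\langle xy\rangle$ be the homotopy class of the shortest path from
$Fx$ to $Fy$. For $d(x,y)\le2$ put $[xy]=\langle xz\rangle\langle zy\rangle$, where $z$ is
adjacent to both $x$ and $y$. This does not depend on $z$. The identity $[xy][yz]=[xz]$
holds if $x,y,z$ lie on a unit sphere. By Lemma \ref{triple} it holds for all
sufficiently small triples.

Lifting the classes $[xy]$ thus identifies the fibres of $X\to M'$ over $Fx$ and $Fy$
consistently for nearby $x,y$. These identifications define a covering space of $X$,
which has a section. So there is a lift $\tilde F\colon X\to X$ of $F$ such that, for
nearby $x,y$, the lift of $[xy]$ from $\tilde Fx$ ends at $\tilde Fy$.

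For adjacent $x,y$ the lift of $\langle xy\rangle$ from $\tilde Fx$ ends at
$\gamma(x,y)\tilde Fy$, where $\gamma(x,y)\in\Gamma$ and $\gamma(y,x)=\gamma(x,y)^{-1}$. For
nearby $y,y'\in S(x)$ we have $\langle xy'\rangle=\langle xy\rangle[yy']$. Therefore
$\gamma(x,y)=\gamma(x)$ does not depend on $y$, and $\gamma(y)=\gamma(x)^{-1}$ for adjacent
points. Going around a unit triangle gives $\gamma(x)^2=1$. The group $\Gamma$ is torsion
free, so $\gamma\equiv1$.

Hence $\tilde F$ preserves the distance $1$, and it is an isometry by Theorem \ref{main}.
The given map is then a Riemannian covering. If $M=M'$ is compact, comparison of volumes
shows that its degree is one.
\end{proof}

\section{Some counterexamples}

The following known examples show the role of the hypotheses in Theorem \ref{main}.

\begin{counterexample}
The dimension must be at least two. On $\R$ the map $t\mapsto\lfloor t\rfloor$ preserves
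the distance $1$.
\end{counterexample}

\begin{counterexample}
Strict convexity cannot be dropped. Give $X\times\R$ the maximum metric, as in
\cite{An2}. It is invariant, and $(x,t)\mapsto(x,\lfloor t\rfloor)$ preserves the
distance $1$.
\end{counterexample}

\begin{counterexample}
The target cannot be an arbitrary symmetric space. As in Section \ref{col}, partition $X$
into finitely many sets without adjacent pairs. Send these sets to the vertices of a
regular unit simplex in a Euclidean or hyperbolic space of large dimension. The resulting
map preserves the distance $1$ and has finite image.
\end{counterexample}

\begin{counterexample}
Homogeneity and Busemann convexity alone are not enough. In every dimension at least four
there is a strictly convex normed space with a retraction onto a finite set that preserves
the distance $1$ \cite{QLL}. Its core is bounded. Such a space lacks the dilations
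\eqref{dil} and the rotations used in Section \ref{bdd}.
\end{counterexample}

\end{document}
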